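\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Complete sets, mind changes and prefix-free complexity]{Complete sets, mind changes and initial segment prefix-free complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barmpalias showed that finitely many computably enumerable (c.e.) sets, none of them $K$-trivial, always have a Turing complete c.e.\ set strictly below them in the $K$-degrees. We determine how far this extends in the difference hierarchy. It holds for $n$-c.e.\ sets, for every $n$, and it fails once the number of mind changes may grow along an unbounded computable function, however slowly. In particular there is a minimal pair of $\Delta^0_2$ sets in the $K$-degrees, which answers a question of Barmpalias. The theorem also extends to every $\Sigma^0_3$ family of c.e.\ sets.

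The proofs rest on a new characterization: $X$ fails to be $K$-trivial exactly when the tails of $\sum_n2^{-K(X\restr_n)}$ are negligible compared with those of $\sum_n 2^{-K(n)}$. It follows that the complexities of any two sequences that are not $K$-trivial exceed $K(n)$ simultaneously by arbitrarily large amounts. This answers a second question of Barmpalias.
\end{abstract}
\maketitle

\section{Introduction}
A set whose initial segments are as easy to describe as possible cannot compute the halting problem \cite{DHNS}. Barmpalias \cite{B} showed that for c.e.\ sets there is no further obstruction: the complexity of any nontrivial c.e.\ set leaves enough room for a complete one. We ask how much of this depends on enumerability. It turns out that a bounded number of mind changes does no harm, while an unbounded number destroys the result.

Sections \ref{ss:deg} and \ref{ss:earlier} give the background. The results are stated in Section \ref{ss:res}, applied in Section \ref{ss:app} and related to other work in Section \ref{ss:rel}. Section \ref{se:pre} collects the tools, and Sections \ref{se:dens}--\ref{se:neg} contain the proofs.

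\subsection{Kolmogorov complexity and relative randomness}\label{ss:deg}
We identify sets with their characteristic sequences and write $K$ for prefix-free complexity. Following \cite{DHL}, $X\leq_K Y$ means that $K(X\restr_n)\leq K(Y\restr_n)+O(1)$. The least $K$-degree consists of the \emph{$K$-trivial} sets, those with $K(X\restr_n)\leq K(n)+O(1)$. If this inequality holds for infinitely many $n$, with a fixed constant, then $X$ is \emph{infinitely often $K$-trivial}. Every c.e.\ set has this property \cite{BV}. Two sets that are not $K$-trivial form a \emph{minimal pair} if all of their common $\leq_K$-lower bounds are $K$-trivial.

A set is \emph{$h$-c.e.}\ if it has a computable approximation which starts from $\emptyset$ and changes at most $h(x)$ times on each $x$. Constant bounds give the $n$-c.e.\ sets, and computable bounds give the $\omega$-c.e.\ sets.

\subsection{Complete sets and minimal pairs}\label{ss:earlier}
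The main result of \cite{B} (Theorems 1.1 and 1.2 there) is as follows.
\begin{equation}\label{eq:B}
\parbox{10.3cm}{If $A_i$, $i<k$ are c.e.\ and none is $K$-trivial, then some c.e.\ set $B\equiv_T\emptyset'$ satisfies $B<_K A_i$ for all $i<k$.}
\end{equation}
Thus no two c.e.\ sets form a minimal pair, and \cite{B} deduces the same for c.e.\ reals. Minimal pairs do exist higher up. Csima and Montalb\'an \cite{CM} found a $\Delta^0_4$ pair, and Merkle and Stephan \cite{MS} a $\Sigma^0_2$ pair. Barmpalias and Vlek \cite{BV} found a $\Sigma^0_2$ set which forms a minimal pair with every nontrivial c.e.\ set, and also a nontrivial $\Delta^0_2$ set with no nontrivial c.e.\ set below it. Recently Barmpalias and Liu \cite{BLiu} constructed a minimal pair in which neither set is infinitely often $K$-trivial. Two questions were left open in \cite{B}, in Section 5 and in (1.4) respectively.
\begin{equation}\label{eq:Q1}
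\parbox{10.3cm}{Can two $\Delta^0_2$ sets form a minimal pair in the $K$-degrees?}
\end{equation}
\begin{equation}\label{eq:Q2}
\parbox{10.3cm}{Can $\min\{K(X\restr_n),K(Y\restr_n)\}-K(n)$ be bounded when neither $X$ nor $Y$ is $K$-trivial?}
\end{equation}

\subsection{Motivation and results}\label{ss:res}
Our first result weakens both hypotheses of \eqref{eq:B}, enumerability and finiteness. A \emph{$\Sigma^0_3$ family of c.e.\ sets} is one of the form $\{W_e : e\in H\}$ with $H$ a $\Sigma^0_3$ set.

\begin{thm}\label{th:pos}
Let $\mathcal F$ consist of a $\Sigma^0_3$ family of c.e.\ sets together with finitely many sets, each of which is $n$-c.e.\ for some $n$. If no member of $\mathcal F$ is $K$-trivial, then there is a c.e.\ set $B\equiv_T\emptyset'$ such that $B<_K A$ for all $A\in\mathcal F$.
\end{thm}

Here $\Sigma^0_3$ cannot be replaced by $\Pi^0_3$. The family of all c.e.\ sets that are not $K$-trivial is $\Pi^0_3$, and it would contain $B$.

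One would next like to have \eqref{eq:B} for all $\Delta^0_2$ sets, at least if $B$ is no longer required to be c.e. This is false, and it fails immediately beyond the range of Theorem~\ref{th:pos}.

\begin{thm}\label{th:neg}
Let $A$ be a $\Delta^0_2$ set which is infinitely often $K$-trivial but not $K$-trivial. There is a $\Delta^0_2$ set $D$ which is not $K$-trivial and such that
\begin{itemize}
\item[(a)] every set $B$ with $B\leq_K A$ and $B\leq_K D$ is $K$-trivial;
\item[(b)] no set $B\leq_K D$ computes $\emptyset'$.
\end{itemize}
If $A$ is c.e.\ and superlow, and $h$ is computable, nondecreasing and unbounded, then $D$ can be chosen $h$-c.e.
\end{thm}

Both theorems come from a zero-one law that holds for all sequences. By definition, a sequence that is not $K$-trivial is complex at some lengths. We show that it is complex at almost all lengths, when these are weighted by the universal distribution.

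\begin{thm}\label{th:dens}
A set $X$ is not $K$-trivial if and only if
\[
\lim_{t\to\infty}\ \frac{\sum_{n\geq t}2^{-K(X\restr_n)}}{\sum_{n\geq t}2^{-K(n)}}=0.
\]
\end{thm}

\subsection{Applications}\label{ss:app}
Some superlow c.e.\ sets are not $K$-trivial (see (F8) below). So Theorems \ref{th:pos} and \ref{th:neg} give the exact range of \eqref{eq:B} in terms of mind changes, and a positive answer to \eqref{eq:Q1}.

\begin{coro}\label{co:range}
For a nondecreasing computable function $h\geq1$ the following are equivalent.
\begin{itemize}
\item[(i)] The function $h$ is bounded.
\item[(ii)] Statement \eqref{eq:B} holds for $h$-c.e.\ sets $A_i$.
\item[(iii)] Every $h$-c.e.\ set that is not $K$-trivial is $\leq_K$-above a set that computes $\emptyset'$.
\item[(iv)] No two $h$-c.e.\ sets form a minimal pair in the $K$-degrees.
\end{itemize}
\end{coro}

In particular, for $n\geq1$ the $K$-degrees of the $n$-c.e.\ sets are not elementarily equivalent to those of the $\omega$-c.e.\ sets or of the $\Delta^0_2$ sets. For $h(x)=x+1$ we have $\sum_x h(x)2^{-x}<\infty$, so every $h$-c.e.\ set is the binary expansion of a difference of two c.e.\ reals. Hence there is a minimal pair of such differences, although there is none of c.e.\ reals. We also get the optimal form of the theorem of Barmpalias and Vlek.

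\begin{coro}
Some $\Delta^0_2$ set forms a minimal pair with every c.e.\ set that is not $K$-trivial. No $\omega$-c.e.\ set does.
\end{coro}
\begin{proof}
For the first claim, apply Theorem \ref{th:neg} to a c.e.\ set of greatest $K$-degree (see (F7) below). For the second, let $D$ be $\omega$-c.e.\ and not $K$-trivial. Then $\emptyset'$ computes $D$ with use bounded by a strictly increasing computable function $f$. The first $n$ bits of $f(D)=\{f(x):x\in D\}$ are computable from $\emptyset'\restr_n$, and also from $D\restr_n$. Since $f(D)\equiv_T D$, this common lower bound of $\emptyset'$ and $D$ is not $K$-trivial.
\end{proof}

Finally, the answer to \eqref{eq:Q2} is negative, even for countably many sequences. The case of finitely many c.e.\ reals is \cite[Corollary 1.7]{B}.

\begin{coro}
If none of $X_0,X_1,\dots$ is $K$-trivial, then there are $n_0<n_1<\cdots$ such that $\lim_j\big(K(X_i\restr_{n_j})-K(n_j)\big)=\infty$ for every $i$.
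\end{coro}
\begin{proof}
Let $N_j$ be the set of $n$ such that $K(X_i\restr_n)\leq K(n)+j$ for some $i\leq j$. By Theorem \ref{th:dens},
\[
\sum_{n\in N_j,\, n\geq t}2^{-K(n)}\leq 2^j\sum_{i\leq j}\sum_{n\geq t}2^{-K(X_i\restr_n)}=o\Big(\sum_{n\geq t}2^{-K(n)}\Big).
\]
So the complement of $N_j$ is infinite, and we choose $n_j$ in it.
\end{proof}

\subsection{Related work}\label{ss:rel}
Barmpalias and Lewis-Pye \cite{BLP} proved that the ratio of the tails of two c.e.\ reals converges when the one in the denominator is random; see also Miller \cite{Mi}. Lemma \ref{le:U} is a coarser statement of this kind, but it applies along a whole sequence of sets. Its proof uses the two shifted grids of Morayne and Solecki \cite{MoS}, as does the work on density and randomness in \cite{BHMN}.

In Section \ref{se:pos}, the movable markers and the charging of a repeated description to an injured marker come from \cite{B}. Our rule for moving the markers is different and needs no auxiliary machines. We also use Lachlan's familiar reduction for $n$-c.e.\ sets, and a certification argument in the spirit of \cite{N05}. In Section \ref{se:neg} we list the few possible lower bounds at a length where one set is simple, and eliminate them by making the other set simple. Arguments of this kind occur in \cite{BV,BLiu}. It is Theorem \ref{th:dens} that lets us carry one out below $\emptyset'$.

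\section{Preliminaries}\label{se:pre}
\subsection{Known facts}
Random means Martin-L\"of random, $\lambda$ is Lebesgue measure, $\preceq$ is the prefix relation and $\Omega$ is Chaitin's number. A \emph{list} is an effective enumeration, finite or infinite, of \emph{items} $(\tau,w)$, where $\tau$ is a string and the \emph{weight} $w$ is a positive rational. We use the following results. Those without a citation can be found in \cite{DH,Nbook}.
\begin{itemize}
\item[(F1)] If a list has finite total weight, then $w=O(2^{-K(\tau)})$ for its items $(\tau,w)$. This relativizes to any oracle.
\item[(F2)] The number of strings $\tau$ of length $n$ with $K(\tau)\leq K(n)+c$ is $O(2^c)$, uniformly in $n$ and $c$.
\item[(F3)] The $K$-trivial sets form a Turing ideal which omits $\emptyset'$. Each of them is computable from a c.e.\ $K$-trivial set, and each $K$-trivial $L$ satisfies $K(\tau)\leq K^L(\tau)+O(1)$ \cite{DHNS,N05}.
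\item[(F4)] If $X\leq_T Y$ and $Y$ is random relative to $X$, then $X$ is $K$-trivial \cite{HNS}.
\item[(F5)] The sum of $\Omega$ and a c.e.\ real is random, and every random c.e.\ real has degree $\mathbf 0'$.
\item[(F6)] If $T_k$, $k\in\Nat$ are uniformly $Z$-c.e.\ sets of bounded size and $X\restr_k\in T_k$ for all large $k$, then $X\leq_T Z$ (Meyer's theorem \cite{Lo}, relativized).
\item[(F7)] If $X$ is c.e.\ and not $K$-trivial, there is a c.e.\ set $Y$ with $\emptyset<_KY<_KX$ \cite{BS}. There is a greatest $K$-degree of c.e.\ sets \cite{BHLM}.
\item[(F8)] A superlow c.e.\ set $A$ is jump traceable: for each partial $A$-computable $\psi$ there are uniformly c.e.\ sets $T_x$, of computably bounded size, with $\psi(x)\in T_x$ whenever $\psi(x)$ is defined. The join of two superlow c.e.\ sets can be complete, so by (F3) not all such sets are $K$-trivial.
\item[(F9)] If $\nu$ is a left-c.e.\ continuous semimeasure, then $\nu(\Omega\restr_n)=O(2^{-n})$.
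\end{itemize}

\subsection{Streams and density}\label{ss:streams}
A \emph{stream} is a computable sequence $(\sigma_s,\delta_s)$ of strings and positive rationals such that $|\sigma_s|\leq s$, $|\sigma_s|\to\infty$, and $\alpha=\sum_s\delta_s$ is finite and random.

Suppose that a list has finite total weight and mentions each string only finitely often. We turn it into a stream as follows. Fix a strictly increasing computable approximation $(\Omega_s)$ to $\Omega$ with $\Omega_0=0$. At step $s$, take the earliest unused item $(\tau,w)$ that has appeared and has $|\tau|\leq s$. Put $\sigma_s=\tau$ and $\delta_s=w+\Omega_{s+1}-\Omega_s$, and say that position $s$ \emph{carries} this item. If there is no such item, put $\sigma_s=0^s$ and $\delta_s=\Omega_{s+1}-\Omega_s$. Every item is eventually used, and $\alpha$ is random by (F5).

Given a stream, let $\alpha_t=\sum_{s<t}\delta_s$ and $I_s=[\alpha_s,\alpha_{s+1})$. For $S\subseteq\Nat$ and $y>0$ let
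\[
[S]=\bigcup_{s\in S}I_s\qquad\text{and}\qquad \rho(S,y)=\frac{\lambda\big([S]\cap(\alpha-y,\alpha)\big)}{y}.
\]
The \emph{lower density} of $S$ is $\liminf_{y\to0}\rho(S,y)$. Finite changes to $S$ do not affect it. It is superadditive and at most $1$, so for $p>0$,
\begin{equation}\label{eq:disj}
\text{there are no infinitely many disjoint sets of lower density $\geq p$.}
\end{equation}
We also note that
\begin{equation}\label{eq:tail}
\sum_{s\in S,\,s\geq t}\delta_s\leq 2^{-k}\rho(S,2^{-k})\qquad\text{whenever }\alpha-\alpha_t\leq2^{-k}.
\end{equation}

\section{Proof of Theorem \ref{th:dens}}\label{se:dens}
\subsection{A uniform density lemma}
The following lemma says that if each set in an effective increasing sequence is thin at some small scales, then the $k$th set is already thin at scale $2^{-k}$.

\begin{lem}\label{le:U}
Fix a stream whose sum $\alpha$ is random relative to $Z$, and a rational $p>0$. If $S_0\subseteq S_1\subseteq\cdots$ are uniformly $Z$-computable and each has lower density less than $p$, then $\limsup_k\rho(S_k,2^{-k})\leq12p$.
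\end{lem}
\begin{proof}
Suppose that $\rho(S_k,2^{-k})>12p$ for infinitely many $k$, so that $p<1/12$. For $a\in\{0,1/3\}$ consider the grid of open intervals $(a+i2^{-m},a+(i+1)2^{-m})$, where $i\in\mathbb Z$ and $m\geq0$. Endpoints of level $m$ from different grids are at least $2^{-m}/3$ apart. So for $k\geq2$ the interval $[\alpha-2^{-k},\alpha]$ lies inside an interval of length $4\cdot2^{-k}$ from one of the grids. Fix a grid that serves for infinitely many of the above $k$.

Let $J$ be an interval of this grid, of length $4\cdot2^{-k}$. Call $J$ \emph{heavy} if $\lambda(J\cap[S_k])>3p|J|$. Thus $\alpha$ lies in arbitrarily short heavy intervals. Let $\Lambda(J)$ be the union of the rational open intervals $I\subseteq J$ such that
\[
\lambda\big(I\cap[\Nat\setminus S_k]\big)>(1-p)|I|.
\]
Both conditions are $\Sigma^0_1(Z)$. We need three properties of $\Lambda$.

(i) \emph{If $J'\subseteq J$ then $\Lambda(J')\subseteq\Lambda(J)$.} This holds because the sets $S_k$ increase.

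(ii) \emph{If $\alpha\in J$ then $\alpha\in\Lambda(J)$.} Choose $y<\alpha$ with $[\alpha-y,\alpha]\subseteq J$ and $\rho(S_k,y)<p$. Any rational open interval which contains $[\alpha-y,\alpha]$ and is close enough to it is one of the intervals $I$.

(iii) \emph{If $J$ is heavy then $\lambda(\Lambda(J))\leq(1-p)|J|$.} A compact subset of $\Lambda(J)$ is covered by finitely many intervals $I$, and we may assume that no point lies in three of them. Each has $\lambda(I\cap[S_k])<p|I|$. Hence $\lambda(\Lambda(J)\cap[S_k])\leq2p|J|$, and so $\lambda(J\setminus\Lambda(J))\geq3p|J|-2p|J|$.

Let $G_0$ be a bounded rational open interval containing $\alpha$. Let $G_{j+1}$ be the union of the sets $\Lambda(J)$ over all heavy $J$ whose closure is contained in $G_j$. The sets $G_j$ are open and uniformly $\Sigma^0_1(Z)$. By (i), only the maximal such $J$ matter. These are pairwise disjoint, so (iii) gives $\lambda(G_{j+1})\leq(1-p)\lambda(G_j)$. By (ii) and induction, $\alpha\in G_j$ for all $j$. This contradicts the randomness of $\alpha$ relative to $Z$.
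\end{proof}

\subsection{The initial segments of a nontrivial set}

\begin{lem}\label{le:main}
For every stream and every set $X$ that is not $K$-trivial,
\[
\sum\{\delta_s : s\geq t,\ \sigma_s\prec X\}=o(\alpha-\alpha_t).
\]
\end{lem}
\begin{proof}
Let $S=\{s:\sigma_s\prec X\}$ and suppose that the estimate fails. By \eqref{eq:tail} there is a rational $p>0$ with
\begin{equation}\label{eq:big}
\limsup_k\rho(S,2^{-k})>12p.
\end{equation}
We show that $\alpha$ is random relative to $X$ and that $X\leq_T\emptyset'$. Then $X$ is $K$-trivial by (F4) and (F5).

\emph{Step 1: $\alpha$ is random relative to $X$.} For strings $u\prec v$ let
\[
E(u,v)=\{s: u\preceq\sigma_s\text{ and }v\not\preceq\sigma_s\}.
\]
There is $u\prec X$ such that $E(u,v)$ has lower density less than $p$ whenever $u\prec v\prec X$. Otherwise we would find prefixes $u_0\prec u_1\prec\cdots$ of $X$ such that the disjoint sets $E(u_i,u_{i+1})$ contradict \eqref{eq:disj}. Fix such a string $u$.

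Suppose that $\alpha\in\bigcap_iV_i^X$ for a Martin-L\"of test relative to $X$, with $\lambda(V^X_i)\leq2^{-i}$. We may assume that $V^X_i=\bigcup_{\sigma\prec X}V_i^\sigma$, where $V_i^\sigma$ is a finite union of rational open intervals which is computable from $(i,\sigma)$, increasing in $\sigma$ and decreasing in $i$. The sets
\[
S_k=\{s: u\preceq\sigma_s\text{ and }I_s\not\subseteq V_{2k}^{\sigma_s}\}
\]
are uniformly computable and increasing. Given $k$, choose $v$ with $u\prec v\prec X$ and $\alpha\in V^v_{2k}$. Then $I_s\subseteq V^v_{2k}$ for all large $s$, so almost all members of $S_k$ lie in $E(u,v)$. Hence $S_k$ has lower density less than $p$, and Lemma \ref{le:U} gives $\limsup_k\rho(S_k,2^{-k})\leq12p$.

On the other hand, each $s\in S$ with $|\sigma_s|\geq|u|$ either lies in $S_k$ or has $I_s\subseteq V_{2k}^X$. So $\rho(S,2^{-k})\leq\rho(S_k,2^{-k})+2^{-k}$ for all large $k$. This contradicts \eqref{eq:big}.

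\emph{Step 2: $X\leq_T\emptyset'$.} By Step 1, Lemma \ref{le:U} applies with $Z=X$ to the constant sequence $S$. In view of \eqref{eq:big}, the lower density of $S$ is at least $p$. The sets $F_k=\{s:|\sigma_s|<k\}$ are finite, increasing and uniformly computable, so Lemma \ref{le:U} also gives $\rho(F_k,2^{-k})\to0$. If $s\in S\setminus F_k$ then $X\restr_k\preceq\sigma_s$. Therefore, for all large $k$, the string $X\restr_k$ belongs to
\[
T_k=\big\{\tau\in2^k:\rho(\{s:\tau\preceq\sigma_s\},2^{-k})>p/2\big\}.
\]
These sets are uniformly c.e.\ in $\emptyset'$ and have fewer than $2/p$ elements. By (F6), $X\leq_T\emptyset'$.
\end{proof}

\subsection{The universal stream}\label{ss:univ}
Fix a computable function $k^*$ with $K(\tau)\leq k^*(|\tau|)$ for all $\tau$, and let
\[
Q=\{(\tau,k):K(\tau)\leq k\leq k^*(|\tau|)\}.
\]
The items $(\tau,2^{-k})$ with $(\tau,k)\in Q$ form a list of total weight at most $2$. We call the resulting stream \emph{universal}. Each item $(\tau,2^{-K(\tau)})$ is carried by a position $s\geq|\tau|$. So for every set $Y$ of strings,
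\begin{equation}\label{eq:univ}
\sum_{\tau\in Y,\,|\tau|\geq t}2^{-K(\tau)}\leq\sum\{\delta_s:s\geq t,\ \sigma_s\in Y\}.
\end{equation}
Together with Lemma \ref{le:main}, this shows that
\begin{equation}\label{eq:strong}
\sum_{n\geq t}2^{-K(X\restr_n)}=o(\alpha-\alpha_t)\qquad\text{if $X$ is not $K$-trivial.}
\end{equation}
By (F1) we have $\delta_n=O(2^{-K(n)})$, so \eqref{eq:strong} gives one direction of Theorem \ref{th:dens}. For the other, if $X$ is $K$-trivial then the ratio in the theorem is bounded away from $0$.\qed

\section{Proof of Theorem \ref{th:pos}}\label{se:pos}
We first construct a complete set from a purely numerical hypothesis. We then use Lemma \ref{le:main} to obtain that hypothesis from the family $\mathcal F$.

\subsection{Parameters and requirements}
Fix a stream, and write $n_s=|\sigma_s|$. Let $\eps_s$ be computable rationals with $0\leq\eps_s\leq\delta_s$, and put $\eps(S)=\sum_{s\in S}\eps_s$. Let $P=\bigcap_tP_t$, where $P_0\supseteq P_1\supseteq\cdots$ are uniformly computable sets.

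\begin{lem}\label{le:code}
If $\eps(P\cap[t,\infty))=o(\alpha-\alpha_t)$, then there is a c.e.\ set $B\equiv_T\emptyset'$ such that $\eps_s=O(2^{-K(B\restr_{n_s})})$ for $s\in P$.
\end{lem}

We code $\emptyset'$ with markers $m_i$. At the beginning of stage $t$ the defined markers are $m_0<\dots<m_k=t$, for some $k$. Each has a \emph{starting point} $x_i$ and a set $C_i$ with $[m_i,t)\subseteq C_i\subseteq[x_i,t)$. A \emph{run} of $m_i$ lasts from a stage where it becomes defined until the next stage, if any, where it becomes undefined. The marker $m_i$ \emph{requires attention} at stage $t$ if it is defined and either
\begin{itemize}
\item[(a)] $i$ enters $\emptyset'$ at stage $t$, or
\item[(b)] $\eps\big((C_i\cup\{t\})\cap P_t\big)>2^{-i}(\alpha_{t+1}-\alpha_{x_i})$.
\end{itemize}
Informally, $C_i$ holds the positions whose descriptions $m_i$ may spoil. Their weight is allowed to be a $2^{-i}$ share of the growth of $\alpha$, and the marker jumps over any position that it cannot afford.

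\subsection{Construction}
Initially $B=\emptyset$, $m_0=x_0=0$ and $C_0=\emptyset$. At stage $t$ there are two cases.

If no marker requires attention, add $t$ to each of $C_0,\dots,C_k$. Define $m_{k+1}=x_{k+1}=t+1$ and $C_{k+1}=\emptyset$.

Otherwise the least $m_i$ that requires attention \emph{acts}. Each $s\in[m_i,t)\cap P_t$ is \emph{charged} to $m_i$. Enumerate $m_i,\dots,m_k$ into $B$, and add $t$ to $C_j$ for $j<i$. Make $m_j$ undefined for $j>i$, and move $m_i$ to $t+1$ without changing $x_i$ or $C_i$.

Let $B_{t+1}$ be the resulting set. For $s=t$, and for each $s$ charged at this stage, issue the item $(B_{t+1}\restr_{n_s},\eps_s)$ if $\eps_s>0$.

\subsection{Verification}
The number $t$ is added to $C_i$ only if (b) fails. So by induction, at the beginning of each stage $t$, every defined marker satisfies
\begin{equation}\label{eq:inv}
\eps(C_i\cap P_t)\leq2^{-i}(\alpha_t-\alpha_{x_i}).
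\end{equation}

\emph{Each marker reaches a limit.} Suppose that the markers below $m_i$ have reached their limits. Then $m_i$ has a final run, with some starting point $x$. Let $C$ be the union of the values of $C_i$ during this run, so that its value at the beginning of stage $t$ is $C\cap[0,t)$. Let $R_t\geq0$ be the difference of the two sides of \eqref{eq:inv}. By dominated convergence, $R_t$ tends to $R=2^{-i}(\alpha-\alpha_x)-\eps(C\cap P)$. If $R=0$, then \eqref{eq:inv} gives, for all $t\geq x$,
\[
\eps(P\cap[t,\infty))\geq\eps(C\cap P)-\eps(C\cap[0,t)\cap P_t)\geq2^{-i}(\alpha-\alpha_t),
\]
contrary to the hypothesis. So $R>0$. Clause (b) implies $\eps_t>R_t$, and $\eps_t\to0$. Hence (b) holds only finitely often, and $m_i$ reaches a limit.

\emph{The set $B$ is complete.} The final position of $m_i$ is not in $B$. So with oracle $B$ we can find a stage $t$ at the beginning of which $m_i$ is defined and sits on a number outside $B$. Then $m_i$ does not require attention at any stage $\geq t$. Thus $i\in\emptyset'$ if and only if $i$ entered $\emptyset'$ before stage $t$.

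\emph{The issued items have finite total weight.} The items issued for $s=t$ weigh at most $\alpha$ in all. So do those issued when a position is charged for the first time.

Now suppose that $s$ is charged to $m_i$ at stage $t$, and is next charged at stage $t'$. After stage $t$, markers of index $\geq i$ sit only on numbers above $s$, while those of smaller index sit below $s$ until one of them acts. As $s\in P_{t'}$, it follows that $t'$ is the first stage after $t$ at which a marker of index $<i$ acts. So stage $t'$ ends the run of $m_i$, and $s\in C_i\cap P_{t'}$ at that stage. Assign the charge at $t'$ to this run. A run is assigned at most one charge for each $s$, so by \eqref{eq:inv} it is assigned weight at most $2^{-i}(\alpha_{t'}-\alpha_{x_i})$. The runs of $m_i$ are disjoint, so together they are assigned at most $2^{-i}\alpha$. The total weight is therefore at most $4\alpha$.

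Finally, let $s\in P$ with $\eps_s>0$. If $B\restr_{n_s}$ changes at a stage $t>s$, then the acting marker was below $n_s\leq s$, so $s$ is charged. Hence $(B\restr_{n_s},\eps_s)$ is eventually issued, and Lemma \ref{le:code} follows from (F1).\qed

\subsection{Ledgers}
A \emph{ledger for $X$} is a list of finite total weight which mentions each string finitely often, together with a c.e.\ set of \emph{cancelled} items, such that:
\begin{itemize}
\item every item $(\tau,w)$ that is never cancelled has $\tau\prec X$;
\item for some $d$ and all large $n$, some item $(X\restr_n,w)$ with $w\geq2^{-K(X\restr_n)-d}$ is never cancelled.
\end{itemize}
A pair $(\tau,w)$ may be listed several times, and these occurrences count as different items.

\begin{lem}\label{le:merge}
Let $R_0,R_1,\dots$ be uniformly effective lists with cancellations. Suppose that $R_j$ has weight at most $1$, mentions only strings of length at least $j$, and is either finite or a ledger for a set $X_j$ that is not $K$-trivial. Then there is a c.e.\ set $B\equiv_T\emptyset'$ with $B\leq_KX_j$ for all $j$ of the second kind.
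\end{lem}
\begin{proof}
Multiply the weights in $R_j$ by $2^{-j}$, merge the lists, and form a stream as in Section \ref{ss:streams}. If $s$ carries an item of $R_j$ of original weight $w$, put $\eps_s=4^{-j}w$, so that $\eps_s\leq2^{-j}\delta_s$. If $s$ carries no item, put $\eps_s=0$. Let $P$ be the set of positions that do not carry a cancelled item.

For each $j$, the positions that carry items of $R_j$ contribute $o(\alpha-\alpha_t)$ to $\eps(P\cap[t,\infty))$. This is clear if $R_j$ is finite, and otherwise it follows from Lemma \ref{le:main}. For each $J$, the lists $R_j$ with $j\geq J$ together contribute at most $2^{-J}(\alpha-\alpha_t)$. So Lemma \ref{le:code} applies. The set $B$ that it provides satisfies $K(B\restr_n)\leq K(X_j\restr_n)+O(1)$, with a constant depending on $j$.
\end{proof}

A c.e.\ set $W$ has the following ledger. At stage $s$, for each $n\leq s$, list the item $(W_s\restr_n,2^{-k-1})$, where $k=K_s(W_s\restr_n)$, provided that $k$ is finite and the item is new. Cancel an item once its string is no longer a prefix of the approximation to $W$. The total weight is at most $1$. We still get a ledger if we list items only at the stages in some infinite computable set, and only for $n\geq j$.

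For sets with mind changes we need two more lemmas.

\begin{lem}\label{le:lach}
If $A$ is $n$-c.e.\ and not $K$-trivial, then there is a set $X\leq_KA$ which is not $K$-trivial and is c.e.\ in a $K$-trivial set.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $s(x)$ be the first stage, if any, at which $x$ appears in the approximation to $A$. Let
\[
L=\{\langle x,s(x)\rangle: s(x)\text{ is defined and }x\notin A\}.
\]
Then $L$ is $(n-1)$-c.e.\ and $A$ is c.e.\ in $L$. Since $x\leq\langle x,s\rangle$, the string $L\restr_m$ is computable from $A\restr_m$, so $L\leq_KA$. If $L$ is $K$-trivial, take $X=A$. Otherwise apply the induction hypothesis to $L$.
\end{proof}

\begin{lem}\label{le:led}
If $X$ is c.e.\ in a $K$-trivial set, then $X$ has a ledger.
\end{lem}
\begin{proof}
By (F3), $X$ is c.e.\ in a c.e.\ $K$-trivial set $L$. With $Q$ as in Section \ref{ss:univ}, let
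\begin{align*}
V_0&=\{(\tau,k)\in Q:\text{every $x$ with $\tau(x)=1$ is in $X$}\},\\
V_1&=\{(\tau,k)\in Q:\text{some $x$ with $\tau(x)=0$ is in $X$}\}.
\end{align*}
Both sets are c.e.\ in $L$, and $V_0\setminus V_1=\{(\tau,k)\in Q:\tau\prec X\}$. Fix oracle procedures that enumerate them. For $q=(\tau,k)\in V_i$, let $v$ be the shortest prefix of $L$ with which procedure $i$ enumerates $q$. The resulting triples $(i,q,v)$, with weights $2^{-k}$, form an $L$-effective list of weight at most $4$. By (F1) and (F3) there is $d$ such that $K(i,q,v)\leq k+d$ for all of them.

Call an arbitrary triple $(i,q,v)$, with $q=(\tau,k)$ and $k\leq k^*(|\tau|)$, \emph{valid at stage $s$} if
\begin{itemize}
\item $K_s(i,q,v)\leq k+d$;
\item procedure $i$ with oracle $v$ enumerates $q$ within $s$ steps;
\item $v\prec L_s$.
\end{itemize}
Since $L$ is c.e., the stages at which a triple is valid form an interval. The sum of $2^{-k}$ over all triples that are ever valid is at most $2^d$. In particular, each $\tau$ occurs in only finitely many of them. Moreover $q\in V_i$ if and only if some $(i,q,v)$ is valid at all large stages.

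Say that $q$ is \emph{on} at a stage if some $(0,q,v)$ is valid and no $(1,q,v)$ is valid. Whenever $q=(\tau,k)$ switches on, list a new item $(\tau,2^{-k})$, and cancel it when $q$ switches off. Each switching on is caused by some $(0,q,v)$ becoming valid or some $(1,q,v)$ ceasing to be valid, and each triple causes at most one. So the list has weight at most $2^d$ and mentions each string finitely often. Finally, $q$ is on at all large stages if and only if $q\in V_0\setminus V_1$. Hence the list is a ledger for $X$.
\end{proof}

\subsection{Conclusion of the proof}
Let $H$ be the $\Sigma^0_3$ index set in the definition of $\mathcal F$. There is a computable $f$ such that $e\in H$ if and only if $W_{f(e,y)}$ is infinite for some $y$. For each pair $(e,y)$ run the ledger of $W_e$, listing items only at stages where $W_{f(e,y)}$ grows. The resulting list is finite, or else $e\in H$ and it is a ledger for $W_e$.

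For each of the finitely many other members $A$ of $\mathcal F$, Lemmas \ref{le:lach} and \ref{le:led} give a ledger for some $X\leq_KA$ that is not $K$-trivial. Rescale these ledgers to have weight at most $1$. Arrange all the lists in a sequence $(R_j)$, and omit from $R_j$ the strings of length less than $j$. Lemma \ref{le:merge} gives a complete c.e.\ set $B_0$ with $B_0\leq_KA$ for all $A\in\mathcal F$.

By (F3) and (F7) there is a c.e.\ set $Y$ with $\emptyset<_KY<_KB_0$. Applied to the ledger of $Y$ alone, Lemma \ref{le:merge} gives a complete c.e.\ set $B\leq_KY$. Then $B<_KA$ for all $A\in\mathcal F$.\qed

\section{Proof of Theorem \ref{th:neg}}\label{se:neg}
In this section $(\sigma_s,\delta_s)$ is the universal stream and $g(n)=\lceil-\log\delta_n\rceil$. Thus $\sum_n2^{-g(n)}<\infty$, and
\begin{equation}\label{eq:cheap}
K(\beta)\leq g(n)+c\quad\text{implies}\quad\delta_n\leq2^{c+1}\,2^{-K(\beta)}.
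\end{equation}
The plan is to make $D$ simple at lengths where the unwanted lower bounds are not simple. We first show that $D$ can be made simple somewhere in each of a sequence of prescribed finite sets of lengths. We then specify these sets.

\subsection{Making a set simple at selected lengths}
A function is \emph{$\omega$-c.e.}\ if it has a computable approximation with a computable bound on the number of changes.

\begin{lem}\label{le:sel}
Let $\ell(i,t)$ and $e(i,t)$ be $\Delta^0_2$ functions, and put
\[
E(i,t)=[t,\ell(i,t))\setminus W_{e(i,t)}.
\]
There are a $\Delta^0_2$ set $D$ that is not $K$-trivial, a constant $a$ and numbers $t_0<t_1<\cdots$ such that, whenever $E(i,t_i)\neq\emptyset$, some $n\in E(i,t_i)$ satisfies $K(D\restr_n)\leq g(n)+a$. If $\ell$ and $e$ are $\omega$-c.e., then so is $D$.
\end{lem}

\subsection{Construction}
Fix computable approximations $\ell_s,e_s$ to $\ell,e$. We define finite sets $D_s\subseteq[0,s)$ and write $\pi_n=D_n\restr_n$. At each stage an initial segment of the strategies $0,1,2,\dots$ is \emph{active}. An active strategy has a \emph{start} $t$, which is the stage of its latest activation, and a \emph{choice}, which is a string extending $\pi_t$. Its \emph{options} at a stage $s>t$ are as follows.
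\begin{itemize}
\item Strategy $2i$ has no options if $\ell_s(i,t)>s$. Otherwise its options are the strings $\pi_n$ with $t\leq n<\ell_s(i,t)$ and $n\notin W_{e_s(i,t),s}$.
\item Strategy $2i+1$ has no options if $2t>s$. Otherwise its options are the strings $\tau\succeq\pi_t$ of length $2t$ with $K_s(\tau)\geq t$.
\end{itemize}
Its \emph{preference} is the option $\gamma$ for which $\gamma0^\infty$ is lexicographically least, with ties broken by length. If it has no options, its preference is $\pi_t$.

At stage $0$ put $D_0=\emptyset$, and activate strategy $0$ with the empty string as its choice.

At stage $s>0$, look for the least active strategy $j$ whose preference $\gamma$ differs from its choice. If there is one, it \emph{acts}: its choice becomes $\gamma$, we put $D_s=\gamma0^\infty$, and all strategies above $j$ are deactivated. If there is none, put $D_s=D_{s-1}$. In either case, activate the least inactive strategy, with start $s$ and choice $\pi_s$.

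\subsection{Verification}
The following statements hold at the end of each stage $s$, by induction on $s$.
\begin{itemize}
\item If a strategy with start $t$ is active, then $\pi_t\prec D_s$. In particular, all of its options extend $\pi_t$.
\item If strategy $j$ has choice $\gamma$ and strategy $j+1$ is active with start $t'$, then $|\gamma|\leq t'$, and $D_s$ agrees with $\gamma0^\infty$ below $t'$.
\item If $\gamma$ is the choice of the last active strategy, then $D_s=\gamma0^\infty$.
\end{itemize}
The options of an activation that is never cancelled settle on a finite set, so it acts finitely often. By induction, every strategy has a final activation. Hence $D=\lim_sD_s$ exists and extends all the final choices.

If $t$ is the final start of an odd strategy, then its final set of options is nonempty, since fewer than $2^t$ strings have complexity less than $t$. So $K(D\restr_{2t})\geq t$ for infinitely many $t$, and $D$ is not $K$-trivial.

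Let $t_i$ be the final start of strategy $2i$. If $E(i,t_i)\neq\emptyset$, then its final choice is $\pi_n$ for some $n\in E(i,t_i)$, so $D\restr_n=\pi_n$. The sequence $(\pi_n)$ is computable, so (F1) gives a constant $a$ with $K(\pi_n)\leq g(n)+a$ for all $n$.

Now suppose that $\ell$ and $e$ are $\omega$-c.e. Consider an activation of strategy $j$ with start $t$, and note that $j\leq t$. Its stages split into at most $f(t)$ intervals in each of which the set of options only shrinks, where $f$ is a fixed computable function. Within such an interval, the padded preference $\gamma0^\infty$ moves lexicographically to the right until the options run out. So for each $x$, its first $x$ bits change at most $f(t)(2^x+1)$ times in all.

Only activations with start less than $x$ can change $D\restr_x$, and there are $x$ of them. At most $x$ stages cancel one of them. At any other stage where $D\restr_x$ changes, the acting strategy is the last active one with start less than $x$, so the first $x$ bits of its padded preference change. Hence $D\restr_x$ changes at most $x+(2^x+1)\sum_{t<x}f(t)$ times. This proves Lemma \ref{le:sel}.\qed

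\subsection{The choice of lengths}\label{ss:tasks}
Fix $b$ such that $K(A\restr_n)\leq K(n)+b$ for infinitely many $n$. Given $t$, use $\emptyset'$ to find $\ell=\ell(t)>t$ such that
\begin{equation}\label{eq:ell}
\alpha-\alpha_\ell<\delta_t\qquad\text{and}\qquad K(A\restr_\ell)\leq K(\ell)+b.
\end{equation}
Write $\Delta=\alpha_\ell-\alpha_t$. Since $\Delta\geq\delta_t$, we have $\alpha-\alpha_t\leq2\Delta$.

There are two kinds of \emph{tasks}. We assign a task to each $i$ computably, so that every task is assigned to infinitely many $i$. Given $t$, a task declares a c.e.\ set of lengths to be \emph{blocked}. We let $E(i,t)$ be the set of unblocked lengths in $[t,\ell(t))$.

\emph{Task $(c)$.} By (F2), the number of strings $\beta$ of length $\ell$ with $K(\beta)\leq K(\ell)+b+c$ is at most some $r=r(c)$, which is computable from $c$. Call these strings \emph{candidates}. Say that $\beta$ is \emph{cheap} at $n\in[t,\ell)$ if $K(\beta\restr_n)\leq g(n)+c$. A candidate $\beta$ is \emph{sparse} if
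\[
\sum\{\delta_n:n\in[t,\ell),\ \beta\text{ is cheap at }n\}<\Delta/r.
\]
A length is blocked if some sparse candidate is cheap at it.

\emph{Task $(c,\Phi,m)$.} Here $\Phi$ is a Turing functional, presented as a computable monotone map $\beta\mapsto\Phi^\beta$ on strings. Let $k$ be the largest natural number with $2\Delta\leq2^{-k}$, or $0$ if there is none. Put
\[
Y=\{\beta: m\leq|\Phi^\beta|<2k\}\cup\{\beta:\Omega\restr_{2k}\preceq\Phi^\beta\}.
\]
A length $n$ is blocked if some $\beta\in Y$ of length $n$ has $K(\beta)\leq g(n)+c$.

In both cases $\emptyset'$ computes a c.e.\ index of the blocked set. Let $D$, $a$ and $(t_i)$ be given by Lemma \ref{le:sel}.

\begin{lem}
If $B\leq_KA$ and $B\leq_KD$, then $B$ is $K$-trivial.
\end{lem}
\begin{proof}
Choose $c$ such that $K(B\restr_n)$ is at most $K(A\restr_n)+c$ and at most $K(D\restr_n)+c-a$, for all $n$. Let $i$ have task $(c)$, and let $t=t_i$. The blocked lengths have total $\delta$-weight less than $\Delta$, so $E(i,t)\neq\emptyset$. By \eqref{eq:ell}, $B\restr_\ell$ is a candidate. By Lemma \ref{le:sel}, it is cheap at an unblocked length, so it is not sparse. By \eqref{eq:cheap},
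\[
\sum_{n\geq t}2^{-K(B\restr_n)}\geq\frac{\Delta}{2^{c+1}r}\geq\frac{\alpha-\alpha_t}{2^{c+2}r}.
\]
This holds for infinitely many $t$, with the same $c$ and $r$. So $B$ is $K$-trivial by \eqref{eq:strong}.
\end{proof}

\begin{lem}
No set $B\leq_KD$ computes $\emptyset'$.
\end{lem}
\begin{proof}
Suppose otherwise. Choose $\Phi$ with $\Phi^B=\Omega$, and $c$ with $K(B\restr_n)\leq K(D\restr_n)+c-a$ for all $n$. Let $p=2^{-c-7}$. By \eqref{eq:disj} there is $m$ such that all the sets
\[
S_k=\{s:m\leq|\Phi^{\sigma_s}|<2k\}
\]
have lower density less than $p$. By Lemma \ref{le:U}, $\limsup_k\rho(S_k,2^{-k})\leq12p$. The function $\nu(\tau)=\sum\{2^{-K(\beta)}:\tau\preceq\Phi^\beta\}$ is a left-c.e.\ continuous semimeasure, so $\nu(\Omega\restr_{2k})=O(2^{-2k})$ by (F9).

Consider task $(c,\Phi,m)$ for large $t$. Then $k$ is large, and $\alpha-\alpha_t\leq2^{-k}<4\Delta$. By \eqref{eq:tail} and \eqref{eq:univ},
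\[
\sum_{\beta\in Y,\,|\beta|\geq t}2^{-K(\beta)}\leq2^{-k}\rho(S_k,2^{-k})+\nu(\Omega\restr_{2k})\leq13p\,2^{-k}.
\]
By \eqref{eq:cheap}, the blocked lengths in $[t,\ell)$ have total $\delta$-weight at most $\frac{13}{64}2^{-k}<\Delta$. So $E(i,t_i)\neq\emptyset$ for all large $i$ with this task.

For such $i$, Lemma \ref{le:sel} gives an unblocked $n\geq t_i$ with $K(B\restr_n)\leq g(n)+c$. If $i$ is large enough, then $\Phi^{B\restr_n}$ is a prefix of $\Omega$ of length at least $m$. Hence $B\restr_n\in Y$ and $n$ is blocked, a contradiction.
\end{proof}

\subsection{Bounding the number of changes}
It remains to treat the case where $A$ is c.e.\ and superlow. Suppose that a function is computed from $\emptyset'$ with at most $q$ adaptive queries, where $q$ is computable from the input. Then it is $\omega$-c.e., because when we run the algorithm with the approximations to $\emptyset'$, the sequence of answers increases lexicographically. We check that the data of Section \ref{ss:tasks} can be computed in this way. We use repeatedly that a c.e.\ set with at most $q$ elements can be determined with $q$ queries.

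Call $x\in A$ \emph{final} if no smaller number enters $A$ after $x$ does. There are infinitely many final numbers, since the least number that enters $A$ after any given stage is final. If $x$ is final, then $A\restr_x$ is obtained by waiting for $x$ to enter $A$. So we may fix $b$ with $K(A\restr_x)\leq K(x)+b$ for all final $x$.

Given $t$, first find the largest $j$ with $j\delta_t<\alpha$. It is bounded by a computable function of $t$. Let $N(t,j)$ be the least $N>t$ with $\alpha_N>j\delta_t$. Then $\alpha-\alpha_{N(t,j)}<\delta_t$. Let $\psi(t,j)$ be the least final number $x\geq N(t,j)$. This is a partial $A$-computable function of $(t,j)$, so (F8) provides a trace $(T_{t,j})$ for it. Determine $T_{t,j}$, and test each of its members for finality with two queries. This identifies $\ell=\psi(t,j)$, which satisfies \eqref{eq:ell}.

The number $\ell$ is computable from $t$, $j$ and its place in the enumeration of $T_{t,j}$. So $K(\ell)$ is bounded by a computable function of $t$, and we find it with that many queries. For task $(c)$, a further $r$ queries determine the candidates, and $r$ more determine which of them are sparse. For task $(c,\Phi,m)$ we have $k\leq\max\{0,g(t)\}$, and $2k$ queries determine $\Omega\restr_{2k}$. These data give an index of the blocked set. So by Lemma \ref{le:sel}, $D$ is $\omega$-c.e.

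Finally, let $h$ be computable, nondecreasing and unbounded. Choose a strictly increasing computable $f$ such that $h(f(x))$ bounds the number of changes of $D(x)$. Then $f(D)$ is $h$-c.e. It is Turing equivalent to $D$, so it is not $K$-trivial. Since $f(D)\leq_KD$, it inherits (a) and (b). This completes the proof of Theorem \ref{th:neg}.\qed

\section{Concluding remarks}
The two sides of Corollary \ref{co:range} use the same fact, namely that the lengths at which a nontrivial set is simple have negligible weight. If the approximation to the set rarely returns to an abandoned string, this leaves room for coding $\emptyset'$. If it may return freely, then it can afterwards choose a length at which to be simple, and avoid all the lengths at which a prospective lower bound is simple.

Two problems are not settled here. First, the passage to a ledger in Lemmas \ref{le:lach} and \ref{le:led} is not uniform, and we do not know whether Theorem \ref{th:pos} holds for infinite uniformly $2$-c.e.\ families. Second, we do not know whether every set that is not $K$-trivial has some nontrivial set strictly below it. This is the question of whether there is a minimal $K$-degree \cite[Question 8]{B13}; see \cite{BLiu,W} for recent discussions. Theorem \ref{th:neg} shows only that such a smaller set cannot always be chosen to compute $\emptyset'$.

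\end{document}
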